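\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\aa{\mathbf{a}}
\def\cc{\mathbf{c}}
\def\ee{\mathbf{e}}
\def\gg{\mathbf{g}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\Qsf{\mathbb{Q}_{\mathrm{sf}}}
\def\Acal{\mathcal{A}}
\def\Bcal{\mathcal{B}}
\def\T{\mathrm{T}}

\begin{document}

\title{Bongartz completion via mutation of the initial seed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}
\keywords{cluster algebra, Bongartz completion, $c$-vectors, sign-coherence}

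\begin{abstract}
We give a short proof of the theorem of Cao, Gyoda and Yurikusa that every subset of a cluster in a skew-symmetrizable cluster algebra has a unique Bongartz completion. The coefficients are arbitrary, and the only input beyond the basic formalism of cluster algebras is the sign-coherence of $c$-vectors. We first show that when the initial seed is mutated once, a completion can be repaired by at most one mutation, and that the repair is reversible. Then we move the initial seed to a seed containing the given subset, where the completion is that seed itself. As applications, we recover the connectedness of the seeds containing given cluster variables and the commutativity of Bongartz completions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ02}, is generated by cluster variables, which are grouped into clusters and obtained from an initial seed by mutations. The choice of the initial seed attaches to every seed an integer matrix, its $C$-matrix \cite{FZ07}. The columns of this matrix, the $c$-vectors, are sign-coherent: none of them has both a positive and a negative entry \cite{GHKK}.

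Bongartz completion goes back to tilting theory \cite{Bon} and was carried over to $\tau$-tilting theory in \cite{AIR}. Cao, Gyoda and Yurikusa \cite{CGY} described it there by the signs of $c$-vectors and took this description as a definition for cluster algebras. A Bongartz completion of a subset $U$ of a cluster is a cluster containing $U$ in which every variable outside $U$ has a non-negative $c$-vector. Their main theorem \cite[Theorem 4.15]{CGY} states that it exists and is unique. For recent uses of this theorem, see \cite{Cao26,QT}.

The proof in \cite{CGY}, which is the only one we know, deduces the theorem from the enough $g$-pairs property of Cao and Li \cite{CL20} for the transposed exchange matrix. The translation uses a reformulation of $g$-pairs \cite{Cao21}, the duality between $C$-matrices and transposed $G$-matrices \cite{NZ}, the synchronicity theorem \cite{Nak}, and the connectedness of the seeds containing given cluster variables \cite{CL20}. The enough $g$-pairs property in turn rests on Muller's pull-back theorem for scattering diagrams \cite{Mul} and on Laurent positivity \cite{GHKK}.

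Here we prove the theorem without any of these results (see Theorem \ref{thm:main}). We use the Laurent phenomenon and the separation formulas of \cite{FZ07}, and the statement of sign-coherence, all of which the earlier proof also needs. The idea is to fix $U$ and move the initial seed. Mutating the initial seed in direction $k$ changes only the $k$th row of each $C$-matrix, so only a multiple of $\ee_k$ can change its sign. Thus a completion is spoiled in at most one column, and mutating at that column repairs it (see Lemma \ref{lem:step}). This already proves existence. The repair is reversible, so uniqueness reduces to the case where the initial cluster contains $U$, and this case is checked directly (see Lemma \ref{lem:base}).

Several ingredients have predecessors. The change in the $k$th row is computed in \cite[(1.16)]{NZ}, and the fact that only $\pm\ee_k$ changes sign underlies the rotation lemma of \cite{BHIT} and the mutation invariance of green-to-red sequences \cite{Mul}. The dichotomy in Lemma \ref{lem:step} resembles Deodhar's lemma on minimal coset representatives in Coxeter groups \cite{Deo}. Completions, once constructed, are known to be compatible with mutations \cite{Cao21,CWZ,FGL}; our point is that this compatibility can be proved first and then used as the construction. In Lemma \ref{lem:base}, the factorization of $C$-matrices is an idea from \cite{CL19} (see also \cite[Lemma 4.17]{CGY}), and the expansion of two clusters in terms of each other follows \cite{CHL,Nak}, with a degree count in place of Laurent positivity.

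We close with two applications. The first is the connectedness theorem of \cite{CL20}, which is now a consequence of the main theorem rather than an ingredient (see Corollary \ref{cor:connected}). The second is the commutativity theorem of \cite{CGY} (see Corollary \ref{cor:commute}).

\section{Cluster algebras}

\subsection{Cluster algebras}
We follow the conventions of \cite{FZ07}. Put $[b]_+=\max(b,0)$, applied entrywise to vectors, and let $\ee_1,\dots,\ee_n$ be the standard basis of $\ZZ^n$. Let $\TT_n$ be the $n$-regular tree with edges labeled by $1,\dots,n$, and write $\mu_k(t)$ for the vertex joined to $t$ by the edge labeled $k$.

A \emph{cluster pattern} over a semifield $(\PP,\oplus,\cdot)$ assigns to each $t\in\TT_n$ a seed $\Sigma_t=(\xx_t,\yy_t,B_t)$. Here $\xx_t=(x_{1;t},\dots,x_{n;t})$ freely generates a fixed field over the fraction field of $\ZZ\PP$, the tuple $\yy_t=(y_{1;t},\dots,y_{n;t})$ lies in $\PP^n$, and $B_t=(b_{ij;t})$ is a skew-symmetrizable integer matrix. If $(\xx,\yy,B)$ is the seed at $t$, then the seed $(\xx',\yy',B')$ at $\mu_k(t)$ is given, for $i,j\neq k$, by
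\begin{gather*}
b'_{ik}=-b_{ik},\qquad b'_{kj}=-b_{kj},\qquad b'_{kk}=0,\qquad
b'_{ij}=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+,\\
y'_k=y_k^{-1},\qquad y'_j=y_jy_k^{[b_{kj}]_+}(y_k\oplus1)^{-b_{kj}},\qquad
x'_j=x_j,\qquad
x_kx'_k=\frac{y_k\prod_l x_l^{[b_{lk}]_+}+\prod_l x_l^{[-b_{lk}]_+}}{y_k\oplus1}.
\end{gather*}
We put $[\xx_t]=\{x_{1;t},\dots,x_{n;t}\}$ and $\hat y_{j;t}=y_{j;t}\prod_i x_{i;t}^{b_{ij;t}}$.

Throughout, we fix a cluster pattern over an arbitrary semifield, with cluster algebra $\Acal$. We also fix a positive integer diagonal matrix $D=\mathrm{diag}(d_1,\dots,d_n)$ such that all $DB_t$ are skew-symmetric. Every other cluster pattern considered below has the same exchange matrices $B_t$.

\begin{definition}[Equivalent vertices]\label{def:equiv}
We write $s\sim t$ if there is a permutation $\sigma$ such that
\[
x_{i;s}=x_{\sigma(i);t},\qquad y_{i;s}=y_{\sigma(i);t},\qquad b_{ij;s}=b_{\sigma(i)\sigma(j);t}
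\]
for all $i,j$, in \emph{every} cluster pattern with these exchange matrices.
\end{definition}

This is an equivalence relation. Since mutation commutes with relabeling, $s\sim t$ via $\sigma$ implies $\mu_i(s)\sim\mu_{\sigma(i)}(t)$.

\subsection{$c$-vectors, $g$-vectors and $F$-polynomials}
For $r\in\TT_n$, let $\Sigma^r$ be the pattern with \emph{principal coefficients at $r$}: its semifield is the tropical semifield $\mathrm{Trop}(y_1,\dots,y_n)$, and $\yy_r=\yy=(y_1,\dots,y_n)$.

\begin{definition}[$C$-matrix and $c$-vectors]
The \emph{$c$-vector} $\cc^r_{j;t}\in\ZZ^n$ is defined by $y_{j;t}=\yy^{\cc^r_{j;t}}$ in $\Sigma^r$. The \emph{$C$-matrix} is $C^r_t=(\cc^r_{1;t},\dots,\cc^r_{n;t})$.
\end{definition}

Thus $C^r_r=I_n$, and for $t'=\mu_k(t)$ the mutation rule for coefficients reads
\begin{equation}\label{eq:c}
\cc^r_{k;t'}=-\cc^r_{k;t},\qquad
\cc^r_{j;t'}=\cc^r_{j;t}+[b_{kj;t}]_+\,\cc^r_{k;t}+b_{kj;t}\,[-\cc^r_{k;t}]_+\quad(j\neq k).
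\end{equation}
If $s\sim t$ via $\sigma$, then $\cc^r_{i;s}=\cc^r_{\sigma(i);t}$ for all $r$ and $i$.

The next two theorems are the only results that our proofs quote.

\begin{theorem}[{\cite[Propositions 3.6, 3.13, 6.1 and Corollary 6.3]{FZ07}}]\label{thm:sep}
Let $r,t\in\TT_n$.
\begin{itemize}
\item[(i)] In $\Sigma^r$, the variable $x_{i;t}$ is homogeneous for the $\ZZ^n$-grading $\deg x_{l;r}=\ee_l$, $\deg y_l=-B_r\ee_l$. If $\gg^r_{i;t}$ denotes its degree, then
\begin{equation}\label{eq:principal}
x_{i;t}=\xx_r^{\gg^r_{i;t}}\,F^r_{i;t}(\hat\yy_r),
\end{equation}
where $F^r_{i;t}$ is an integer polynomial in $n$ variables which has a subtraction-free rational expression.
\item[(ii)] In a pattern over any semifield $\PP$, with $F|_\PP$ denoting evaluation in $\PP$, we have
\begin{equation}\label{eq:sep}
x_{i;t}=\xx_r^{\gg^r_{i;t}}\,\frac{F^r_{i;t}(\hat\yy_r)}{F^r_{i;t}|_\PP(\yy_r)},\qquad
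y_{j;t}=\yy_r^{\cc^r_{j;t}}\prod_{i=1}^n F^r_{i;t}|_\PP(\yy_r)^{b_{ij;t}}.
\end{equation}
\end{itemize}
\end{theorem}

The $\gg^r_{i;t}$ are the \emph{$g$-vectors}, the $F^r_{i;t}$ are the \emph{$F$-polynomials}, and $G^r_t=(\gg^r_{1;t},\dots,\gg^r_{n;t})$ is the \emph{$G$-matrix}.

\begin{theorem}[{Sign-coherence, \cite[Corollary 5.5]{GHKK}, \cite[Proposition 5.6]{FZ07}}]\label{thm:sign}
Every $c$-vector is non-negative or non-positive. Equivalently, every $F$-polynomial has constant term $1$.
\end{theorem}

Choosing $\varepsilon=\pm1$ so that $\varepsilon\cc^r_{k;t}$ is non-negative, we can rewrite \eqref{eq:c} as
\begin{equation}\label{eq:ceps}
\cc^r_{k;t'}=-\cc^r_{k;t},\qquad
\cc^r_{j;t'}=\cc^r_{j;t}+[\varepsilon b_{kj;t}]_+\,\cc^r_{k;t}\quad(j\neq k).
\end{equation}

The following two lemmas are standard; for the first, see \cite[(6.14)]{FZ07} and \cite{NZ}. We include the proofs.

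\begin{lemma}\label{lem:dual}
We have $G^r_tB_t=B_rC^r_t$ and $(G^r_t)^\T DC^r_t=D$. In particular, $C^r_t$ is invertible.
\end{lemma}

\begin{proof}
Drop $r$ and $t$ from the notation, and use primes for $\mu_k(t)$. The exchange relation in $\Sigma^r$ is
\[
x_kx'_k=\yy^{[\cc_k]_+}\prod_l x_l^{[b_{lk}]_+}+\yy^{[-\cc_k]_+}\prod_l x_l^{[-b_{lk}]_+}.
\]
Its three terms are homogeneous, so they have the same degree. Comparing the two terms on the right gives the $k$th column of the first identity. Comparing the left side with the term that has no factor $\yy$ gives $\gg'_k=-\gg_k+\sum_l[-\varepsilon b_{lk}]_+\gg_l$.

The second identity holds at $t=r$. If it holds at $t$, then this formula and \eqref{eq:ceps} give it at $\mu_k(t)$. The only entries that need a computation are $(\gg'_k)^\T D\cc'_j=d_j[-\varepsilon b_{jk}]_+-d_k[\varepsilon b_{kj}]_+$ for $j\ne k$, and they vanish because $d_jb_{jk}=-d_kb_{kj}$.
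\end{proof}

Let $\Qsf(z)$ be the semifield of non-zero subtraction-free rational functions in one variable $z$. Write $\deg_z$ for the degree of the numerator minus the degree of the denominator.

\begin{lemma}\label{lem:deg}
Let $F(u_1,\dots,u_n)$ be an $F$-polynomial and $f_1,\dots,f_n\in\Qsf(z)$. Give $u_l$ the weight $\deg_z f_l$. Then $\deg_z F(f_1,\dots,f_n)$ is the largest weight of a monomial of $F$. In particular, it is non-negative.
\end{lemma}

\begin{proof}
Write $F=P/Q$, where the polynomials $P$ and $Q$ have positive coefficients. The formula holds for $P$ and $Q$, because the $f_l$ have positive leading coefficients and so no leading terms cancel. Both sides of the formula are additive on products, so it holds for $F$. The constant term of $F$ has weight $0$.
\end{proof}

\section{Bongartz completion via mutation of the initial seed}

Let $U$ be a subset of some cluster of $\Acal$. We call an index $i$ \emph{free at $s\in\TT_n$} if $x_{i;s}\notin U$.

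\begin{definition}[{Bongartz completion, \cite[Definition 4.9]{CGY}}]
For $r\in\TT_n$, let $\Bcal_r=\Bcal_r(U)$ be the set of vertices $s$ such that
\begin{itemize}
\item[(a)] $U\subseteq[\xx_s]$;
\item[(b)] $\cc^r_{i;s}$ is non-negative for every index $i$ that is free at $s$.
\end{itemize}
A \emph{Bongartz completion} of $U$ with respect to $r$ is a cluster $[\xx_s]$ with $s\in\Bcal_r$.
\end{definition}

Note that $\Bcal_r$ is a union of equivalence classes of vertices.

\subsection{Mutating the initial seed}

\begin{lemma}\label{lem:step}
Let $r'=\mu_k(r)$. For $s\in\Bcal_r$, there is at most one index $j$, free at $s$, such that $\cc^{r'}_{j;s}$ is non-positive. The rule
\[
\varphi_{r,r'}(s)=\begin{cases}\mu_j(s),&\text{if there is such a $j$;}\\ s,&\text{otherwise}\end{cases}
\]
defines a bijection $\Bcal_r\to\Bcal_{r'}$ which sends equivalent vertices to equivalent vertices.
\end{lemma}

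\begin{proof}
For every $t$, the matrices $C^r_t$ and $C^{r'}_t$ agree outside the $k$th row. Indeed, at $t=r'$ both agree with $I_n$ outside that row, and the recursion \eqref{eq:c} acts on each row separately, by a rule that does not depend on the initial vertex.

Suppose that $j$ is free at $s$ and $\cc^{r'}_{j;s}$ is non-positive. Since $\cc^r_{j;s}$ is non-negative, $\cc^{r'}_{j;s}$ is a multiple of $\ee_k$. The invertible matrix $C^{r'}_s$ has at most one column of this form. So $j$ is unique, and every other free column of $C^{r'}_s$ has a positive entry outside the $k$th row.

Put $s'=\mu_j(s)$. Then $U\subseteq[\xx_{s'}]$, and the same indices are free at $s$ and at $s'$. By \eqref{eq:ceps}, passing from $C^{r'}_s$ to $C^{r'}_{s'}$ makes the $j$th column non-negative and adds multiples of $\ee_k$ to the other columns. The other free columns therefore keep a positive entry, and are non-negative by sign-coherence. Hence $s'\in\Bcal_{r'}$. Moreover, $\cc^r_{j;s'}=-\cc^r_{j;s}$ is non-positive, so $\varphi_{r',r}(s')=\mu_j(s')=s$.

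If there is no such $j$, then $s\in\Bcal_r\cap\Bcal_{r'}$, and both $\varphi_{r,r'}$ and $\varphi_{r',r}$ fix $s$. Thus $\varphi_{r',r}\circ\varphi_{r,r'}$ is the identity, and by symmetry the two maps are mutually inverse.

Finally, replacing $s$ by an equivalent vertex permutes the entries of $\xx_s$ and the columns of $C^{r'}_s$ in the same way. It therefore only relabels $j$, and replaces $\varphi_{r,r'}(s)$ by an equivalent vertex.
\end{proof}

\subsection{Subsets of the initial cluster}

\begin{lemma}\label{lem:base}
If $U\subseteq[\xx_r]$ and $s\in\Bcal_r$, then $s\sim r$.
\end{lemma}

\begin{proof}
Write $C=C^r_s$, with columns $\cc_i$, and put $\gg_i=\gg^r_{i;s}$ and $F_i=F^r_{i;s}$.

(i) \emph{$C$ is non-negative.} The free columns are non-negative by assumption. If $i$ is not free, then $x_{i;s}=x_{j;r}$ for some $j$. For $\aa\in\ZZ^n$, apply to the first formula of \eqref{eq:sep} the ring homomorphism $\ZZ\PP[\xx_r^{\pm1}]\to\ZZ[z^{\pm1}]$ which sends every element of $\PP$ to $1$ and $x_{l;r}$ to $z^{a_l}$. We get
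\[
z^{a_j}=z^{\aa^\T\gg_i}\,F_i(z^{\aa^\T B_r\ee_1},\dots,z^{\aa^\T B_r\ee_n}).
\]
By Lemma \ref{lem:deg}, $a_j\geq\aa^\T\gg_i$ for all $\aa$, so $\gg_i=\ee_j$. Lemma \ref{lem:dual} now gives $\ee_j^\T D\cc_i=d_i>0$. So $\cc_i$ has a positive entry and is non-negative.

(ii) \emph{$C$ is a permutation matrix.} By (i), left multiplication by $C$ preserves the sign of every $c$-vector. Hence \eqref{eq:ceps} gives $C^r_t=C\,C^s_t$ for all $t$, by induction on the distance from $s$ to $t$. In particular, $C\,C^s_r=I_n$. No column of $C^s_r$ can then be non-positive, so $C^{-1}=C^s_r$ is non-negative. A non-negative integer matrix with a non-negative integer inverse is a permutation matrix. Say $\cc_i=\ee_{\sigma(i)}$.

By Lemma \ref{lem:dual}, $\gg_i=(d_i/d_{\sigma(i)})\ee_{\sigma(i)}$. The factors $d_i/d_{\sigma(i)}$ are positive integers with product $1$, so $G^r_s=C$. In the same way, $G^s_r=C^{-1}$. The first identity of Lemma \ref{lem:dual} becomes $b_{ij;s}=b_{\sigma(i)\sigma(j);r}$.

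(iii) \emph{Every $F_i$ equals $1$.} We work in $\Sigma^r$. There $\yy_s$ is a permutation of $\yy_r$, so this pattern also has principal coefficients at $s$. Applying \eqref{eq:principal} from both vertices gives
\[
x_{i;s}=x_{\sigma(i);r}\,F_i(\hat\yy_r),\qquad
x_{\sigma(i);r}=x_{i;s}\,F^s_{\sigma(i);r}(\hat\yy_s).
\]
So $F_i(\hat\yy_r)\,F^s_{\sigma(i);r}(\hat\yy_s)=1$. Substitute $x_{l;r}=1$ and $y_l=z$ for all $l$. Then each $\hat y_{l;r}$ becomes $z$, and each $\hat y_{l;s}$ becomes an element of $\Qsf(z)$. By Lemma \ref{lem:deg}, the degree in $z$ of the first factor is the total degree of $F_i$, and that of the second factor is non-negative. Hence $F_i$ is constant, that is, $F_i=1$.

Now \eqref{eq:sep} gives $x_{i;s}=x_{\sigma(i);r}$ and $y_{i;s}=y_{\sigma(i);r}$ in every pattern. Thus $s\sim r$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
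Let $\Acal$ be a skew-symmetrizable cluster algebra over an arbitrary semifield, with initial seed at $t_0$. Every subset $U$ of a cluster $[\xx_t]$ has exactly one Bongartz completion with respect to $t_0$.

More precisely, $\Bcal_{t_0}(U)$ is a single equivalence class. If $\ell$ is the distance from $t$ to $t_0$ in $\TT_n$, then this class contains a vertex reached from $t$ by at most $\ell$ mutations, none of which exchanges an element of $U$.
\end{theorem}

\begin{proof}
Since $C^t_t=I_n$, we have $t\in\Bcal_t$, and by Lemma \ref{lem:base} every element of $\Bcal_t$ is equivalent to $t$. Composing the maps of Lemma \ref{lem:step} along the path from $t$ to $t_0$ gives a bijection $\Phi\colon\Bcal_t\to\Bcal_{t_0}$ which preserves equivalence. So $\Phi(t)\in\Bcal_{t_0}$, and every element of $\Bcal_{t_0}$ is equivalent to $\Phi(t)$ and in particular has the same cluster. Each of the $\ell$ maps performs at most one mutation, at a free index.
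\end{proof}

\begin{example}[Type $A_2$]
Take trivial coefficients, $\xx_{t_0}=(x_1,x_2)$ and $B_{t_0}=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Put $t_1=\mu_2(t_0)$, $t_2=\mu_1(t_1)$ and $t_3=\mu_2(t_2)$. Let $U$ consist of $x_{1;t_2}=(1+x_1+x_2)/(x_1x_2)$, so that $2$ is the only free index at $t_2$. We have
\[
C^{t_2}_{t_2}=\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad
C^{t_1}_{t_2}=\begin{bmatrix}-1&0\\0&1\end{bmatrix},\quad
C^{t_0}_{t_2}=\begin{bmatrix}-1&0\\0&-1\end{bmatrix},\quad
C^{t_0}_{t_3}=\begin{bmatrix}-1&0\\-1&1\end{bmatrix}.
\]
When the initial vertex moves from $t_2$ to $t_1$, the free column stays non-negative. When it moves on to $t_0$, this column becomes $-\ee_2$, and we mutate to $t_3$. So the Bongartz completion is $[\xx_{t_3}]=U\cup\{(1+x_2)/x_1\}$.
\end{example}

\begin{remark}
The existence statement uses only \eqref{eq:c}, sign-coherence and the invertibility of $C$-matrices. Lemma \ref{lem:step} remains true, with the same proof, if all signs are reversed. For $U=\emptyset$, the reversed lemma gives the mutation invariance of the existence of green-to-red sequences \cite{Mul}.
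\end{remark}

\section{Applications}

The two results of this section are known. We record that they too need no further input.

\subsection{Application to exchange graphs}

\begin{corollary}[{cf.\ \cite[Theorem 10]{CL20}}]\label{cor:connected}
If $U\subseteq[\xx_t]\cap[\xx_{t'}]$, then some vertex equivalent to $t'$ is reached from $t$ by mutations which exchange no element of $U$. In particular, the seeds whose clusters contain $U$ span a connected subgraph of the exchange graph of $\Acal$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $t_0=t'$, and note that $t'\in\Bcal_{t'}(U)$.
\end{proof}

\subsection{Application to commutativity}
Given Corollary \ref{cor:connected}, the following argument is that of \cite{CGY}.

\begin{corollary}[{\cite[Theorem 4.18]{CGY}}]\label{cor:commute}
Let $U=W\sqcup V$ be a subset of a cluster, and let $w\in\Bcal_{t_0}(W)$. Then $\Bcal_{t_0}(U)=\Bcal_w(U)=\Bcal_w(V)$.
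\end{corollary}

\begin{proof}
Each of the three sets is a single equivalence class, so it is enough to find a common vertex. Put $J=\{j\mid x_{j;w}\notin W\}$. By Corollary \ref{cor:connected} for $W$, some $s\in\Bcal_w(U)$ is reached from $w$ by mutations in directions in $J$. The columns of $C^{t_0}_w$ indexed by $J$ are non-negative. So induction along this sequence of mutations, using \eqref{eq:ceps}, shows the following.
\begin{itemize}
\item[(i)] For $j\in J$, the vector $\cc^w_{j;s}$ is supported on $J$, and $\cc^{t_0}_{j;s}=C^{t_0}_w\cc^w_{j;s}$ has the same sign as $\cc^w_{j;s}$.
\item[(ii)] For $j\notin J$, the $j$th entry of $\cc^w_{j;s}$ is $1$, so this vector is non-negative.
\end{itemize}
The variables $x_{j;s}$ with $j\notin J$ are exactly the elements of $W$. Hence (i) gives $s\in\Bcal_{t_0}(U)$, and (ii) gives $s\in\Bcal_w(V)$.
\end{proof}

\end{document}
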